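\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\MM{\mathbf{M}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\rank{\operatorname{rank}}
\newcommand\diag{\operatorname{diag}}
\newcommand\tr{\operatorname{tr}}

\title{Classification of product formulas for skew tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hook length formula and the hook content formula count tableaux of a partition shape by products. Kim, Oh and Yoo found similar products for the skew shape formed by two rectangles overlapping in a square. In this paper we prove two converse theorems. First, a connected skew shape has a product formula of hook content type if and only if it is a partition, a rotated partition, or two rectangles overlapping in a square. Second, among the families of skew shapes whose sides grow linearly, these are the only ones for which the number of standard Young tableaux has a product formula that persists when a few cells are removed at the corners. We also determine the content factors in the principal specialization of an arbitrary skew Schur function.
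\end{abstract}

\maketitle

\section{Introduction}

For a skew shape $\theta$, let $f^\theta$ be the number of standard Young tableaux of shape $\theta$ and let $\tau(\theta)=f^\theta/|\theta|!$. If the shape is a partition $\lambda$, the hook length formula of Frame, Robinson and Thrall \cite{FRT} and Stanley's hook content formula \cite[Theorem~7.21.2]{EC2} say that
\begin{equation}\label{eq:hook}
\tau(\lambda)=\prod_{(i,j)\in\lambda}\frac1{h_\lambda(i,j)},\qquad
s_\lambda(1,q,\dots,q^{N-1})=\prod_{(i,j)\in\lambda}q^{i-1}\frac{1-q^{N+j-i}}{1-q^{h_\lambda(i,j)}},
\end{equation}
where $h_\lambda(i,j)=\lambda_i+\lambda'_j-i-j+1$. The left hand sides do not change when the shape is rotated by $180^\circ$. For other skew shapes, products are known only in particular families, see \cite{DeWitt,KimOh,KimYoo,MPP3}.

One such family is
\[
\MM(n,a,b,c,d)=((n+b+c)^{n+a},(n+c)^d)/(c^a),\qquad n,a,b,c,d\ge1.
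\]
Kim and Oh \cite{KimOh} proved that for $\pi=\MM(n,a,b,c,d)$,
\begin{equation}\label{eq:KO}
\tau(\pi)=\frac{\Phi(n)\Phi(a)\Phi(b)\Phi(c)\Phi(d)\Phi(n+a+c)\Phi(n+b+d)\Phi(n+a+b+c+d)}
{\Phi(a+c)\Phi(b+d)\Phi(n+a+b)\Phi(n+c+d)\Phi(2n+a+b+c+d)},
\end{equation}
where $\Phi(n)=\prod_{i=1}^{n-1}i!$. This form of their result is taken from Morales, Pak and Panova \cite{MPP3}. Kim and Yoo \cite{KimYoo} extended it in two directions. Settling a conjecture in \cite{MPP3}, they showed that removing the two northwest corner cells of $\pi$ only multiplies \eqref{eq:KO} by a rational function of the parameters. They also generalized MacMahon's box theorem to
\begin{equation}\label{eq:KY}
s_\pi(1,q,\dots,q^{N-1})=C(q)\prod_{i=1}^b(q^{N-a+i};q)_a\prod_{i=1}^d(q^{N+1-i};q)_c
\prod_{i=1}^n(q^{N-n-a-d+i};q)_{n+a+b+c+d},
\end{equation}
where $C(q)$ is independent of $N$ and is a power of $q$ times a product of factors $(1-q^m)^{\pm1}$.

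These results raise the question of which skew shapes have product formulas. To our knowledge no converse has been proved. We give two, and they lead to the same list. Call a connected skew shape \emph{special} if it is a partition, a rotated partition, or some $\MM(n,a,b,c,d)$. See Figure~\ref{fig:special}.

\begin{figure}[ht]
\begin{tikzpicture}
\draw[very thick] (0,0)--(0,2.1)--(2.4,2.1)--(2.4,1.5)--(1.5,1.5)--(1.5,.8)--(.7,.8)--(.7,0)--cycle;
\begin{scope}[xshift=3.6cm]
\draw[very thick] (0,0)--(0,.6)--(.9,.6)--(.9,1.3)--(1.7,1.3)--(1.7,2.1)--(2.4,2.1)--(2.4,0)--cycle;
\end{scope}
\begin{scope}[xshift=7.4cm]
\draw[very thick] (0,0)--(0,1.3)--(1,1.3)--(1,2.1)--(2.6,2.1)--(2.6,.7)--(1.6,.7)--(1.6,0)--cycle;
\draw[dashed] (1,.7) rectangle (1.6,1.3);
\node at (.4,1.48) {$c$};\node at (.82,1.8) {$a$};
\node at (2.2,.5) {$b$};\node at (1.78,.28) {$d$};
\node at (1.3,1.48) {$n$};\node at (1.8,1) {$n$};
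\end{scope}
\end{tikzpicture}
\caption{The three kinds of special shapes.}\label{fig:special}
\end{figure}

For the number $f^\theta$, a product formula is a property of a family of shapes. We say that a sequence $(a_k)$ of positive numbers \emph{has a product formula} if $a_{k+1}a_{k-1}/a_k^2$ is a rational function of $k$ for large $k$. This covers all products and quotients of $\Phi(\alpha k+\beta)$, $(\alpha k+\beta)!$, $A^k$, $A^{k^2}$ and polynomials in $k$.

Let $\eta$ be a connected skew shape, viewed as a polygon. A \emph{linear family of slope $\eta$} is a sequence of connected skew shapes $\theta_k$, defined for large $k$, obtained from $\eta$ by changing the length $\alpha$ of each side to $\alpha k+\beta$, where the integer $\beta$ depends only on the side. If every $\beta$ is zero, $\theta_k$ is the \emph{dilation} of $\eta$, in which each cell becomes a $k\times k$ square.

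A \emph{corner cell} of a shape is a cell that contains the smallest or the largest entry in some standard Young tableau. A \emph{trimming} $\kappa$ assigns a fixed partition, possibly empty, to each corner cell of $\eta$, and $|\kappa|$ is the total size of these partitions. For large $k$ we get a skew shape $\theta_k^\kappa$ by cutting these partitions out of the corresponding corners of $\theta_k$, rotating them by $180^\circ$ at the southeast corners. In Section~\ref{sec:syt} we prove the following classification.

\begin{thm}\label{thm:A}
For a linear family $(\theta_k)$ the following are equivalent.
\begin{enumerate}
\item The shape $\theta_k$ is special for all large $k$.
\item The sequence $\tau(\theta_k^\kappa)$ has a product formula for every trimming $\kappa$.
\item The sequence $\tau(\theta_k^\kappa)$ has a product formula for every trimming with $|\kappa|\le3$.
\item For every set $S$ of at most three corner cells, $f^{\theta_k\setminus S}/f^{\theta_k}$ is a rational function of $k$ for large $k$.
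\end{enumerate}
\end{thm}

Thus the phenomenon found by Kim and Yoo occurs for every trimming of a special family, and no other linear family has this property. The ratio in (4) is the probability that the first and last few entries of a random tableau occupy the cells of $S$ in a prescribed order.

For tableaux with bounded entries the question makes sense for a single shape, and in Section~\ref{sec:box} we answer it for all skew shapes.

\begin{thm}\label{thm:B}
For a nonempty skew shape $\theta$ the following are equivalent.
\begin{enumerate}
\item Every connected component of $\theta$ is special.
\item There are $C(q)\in\QQ(q)$ and integers $c_i$ such that, for all $N\ge1$,
\[
s_\theta(1,q,\dots,q^{N-1})=C(q)\prod_{i=1}^{|\theta|}(1-q^{N+c_i}).
\]
\item For some $N\ge300|\theta|^6$, every nonzero root of $s_\theta(1,q,\dots,q^{N-1})$ is a root of unity.
\end{enumerate}
\end{thm}

In other words, \eqref{eq:hook} and \eqref{eq:KY} account for all hook content formulas of skew shapes. Condition (3) says that a single polynomial is a cyclotomic generating function in the sense of Billey and Swanson \cite{BS}.

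The proof of Theorem~\ref{thm:B} begins by finding the part of the hook content formula that survives for an arbitrary shape. There is a unique polynomial $H_\theta(z)\in\QQ(q)[z]$ with $H_\theta(q^N)=s_\theta(1,q,\dots,q^{N-1})$ for all $N\ge1$. The \emph{rank} of $\theta$ is the least number of border strips into which $\theta$ can be cut. Stanley \cite{StanleyRank} asked whether it equals the order of vanishing of the polynomial $s_\theta(1^N)$ at $N=0$, and Chen and Yang \cite{CY} proved that it does. In Section~\ref{sec:content} we determine, for generic $q$, the order of vanishing at every integer $N$.

\begin{thm}\label{thm:C}
For $k\ge0$, the multiplicity of $q^k$ as a root of $H_{\lambda/\mu}(z)$ is the minimum of $\rank(\lambda/\nu)$ over the partitions $\mu\subseteq\nu\subseteq\lambda$ such that $\nu/\mu$ has at most $k$ cells in each column. The same holds for $q^{-k}$ with rows in place of columns.
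\end{thm}

To prove Theorem~\ref{thm:A} we regard $\tau(\theta)$ as the determinant of a Hermite--Pad\'e problem for $e^x$ and attach to it a differential system with one unknown for each corner cell. Deriving a differential system from such a problem is a classical idea, see Mahler \cite{Mahler}. The expression of its coefficients by ratios of determinants is familiar from the work of Jimbo and Miwa \cite{JM}. For special shapes the system is determined by its local data, as for the rigid systems of Katz \cite{Katz}. For the other shapes we rule out a rational dependence on $k$ by comparing $k=r$ with $k=jp+r$ modulo a large prime $p$.

Theorem~\ref{thm:A} has two limitations. We do not know whether a product formula for the untrimmed sequence $\tau(\theta_k)$ alone implies (1). Also, a linear family has a fixed number of sides, so the families with growing staircase boundaries in \cite{DeWitt,MPP3} are outside its scope.

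\section{Preliminaries}\label{sec:prelim}

We follow \cite[Chapter~7]{EC2} for tableaux and symmetric functions, and we write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and $[s,t)=\{s,\dots,t-1\}$. Shapes are drawn in English notation, and shapes that differ by a translation are identified.

The \emph{content} of a cell $(i,j)$ is $j-i$, and a \emph{diagonal} consists of the cells of one content. The contents of a connected skew shape form an interval, and different components of a skew shape are separated by an empty diagonal. If $\theta$ has $d_c$ cells of content $c$, then
\begin{equation}\label{eq:rank}
\rank(\theta)=\sum_c\max(d_c-d_{c-1},0).
\end{equation}
Indeed, the sum is subadditive and equals $1$ for a border strip. It is attained by the components of the layers of $\theta$, where the $i$th layer consists of the $i$th cell of every diagonal with at least $i$ cells.

Let $E_0,E_1\subseteq[0,L)$ with $|E_0|+|E_1|=L$. Let $D_L(E_0,E_1)$ be the determinant whose columns are the coefficient vectors modulo $x^L$ of the series $x^n$, $n\in E_0$, followed by those of $x^ne^x$, $n\in E_1$, each group in increasing order. Put
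\[
d(m)=|E_0\cap[0,m)|+|E_1\cap[0,m)|-m\qquad(0\le m\le L).
\]
Consider two lattice paths from the origin with north and east steps numbered $0,\dots,L-1$. The \emph{lower path} has its east steps at $E_0$ and the \emph{upper path} has its north steps at $E_1$. If all $d(m)\ge0$, they enclose a skew shape with $d(m)$ cells on its $m$th diagonal.

\begin{lem}\label{lem:det}
If all $d(m)\ge0$ and $\theta$ is the enclosed shape, then
\[
D_L(E_0,E_1)=(-1)^{\sum_{n\in E_0}n-\binom{|E_0|}2}\,\tau(\theta)\ne0.
\]
\end{lem}
\begin{proof}
Expansion along the first $|E_0|$ columns gives the stated sign times $\det(1/(a-b)!)$, where $a\in[0,L)\setminus E_0$ and $b\in E_1$. This is Aitken's determinant for $\tau(\theta)$ \cite[Corollary~7.16.3]{EC2}.
\end{proof}

Now let $\theta$ be connected and take the two paths to be its boundary, so that $d(m)\ge1$ for $0<m<L$. A \emph{run of type} $\varepsilon\in\{0,1\}$ is a maximal interval in $E_\varepsilon$. We index the runs by $I=I_0\sqcup I_1$ according to type, and write $[s_i,t_i)$ for the run $i$ and $\varepsilon_i$ for its type. Note that $0<t_i<L$.

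Each run ends at a corner cell, a northwest one for type $1$ and a southeast one for type $0$. Removing this cell replaces $t_i-1$ by $t_i$ in $E_{\varepsilon_i}$. One run of each type starts at $0$, and the others start at the concave corners of the boundary. For example, $(3,3,2)/(1)$ has $L=6$ and the runs $[0,2)$ and $[3,4)$ in both types. In these terms, $\theta$ is special if and only if
\begin{equation}\label{eq:special}
|I_0|=1,\quad\text{or}\quad|I_1|=1,\quad\text{or}\quad|I_0|=|I_1|=2\text{ and the two nonzero $s_i$ are equal}.
\end{equation}
In a linear family of slope $\eta$ the set $I$ is fixed, and $s_i,t_i,L$ are linear polynomials in $k$ whose coefficients of $k$ are the corresponding numbers for $\eta$.

The last lemma of this section extends the standard fact that dissimilar hypergeometric terms are linearly independent.

\begin{lem}\label{lem:sum}
If finitely many positive sequences with product formulas have sum $1$, then each of them is a rational function of $k$ for large $k$.
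\end{lem}
\begin{proof}
We identify sequences that agree for large $k$ and write $a^+$ for $(a_{k+1})$. Let $\cP_0$ be the group of eventually positive elements of $\mathbb{R}(k)$. For $d=1,2$ let $\cP_d$ be the group of positive sequences with $a^+/a\in\cP_{d-1}$, so that $\cP_2$ consists of the sequences with product formulas. We show by induction on $d$ that elements of $\cP_d$ in distinct cosets of $\cP_0$ are linearly independent over $\mathbb{R}(k)$. This proves the lemma, since positive terms in one coset cannot cancel. The case $d=0$ is trivial.

Let $d\in\{1,2\}$. The group $\cP_{d-1}/\cP_0$ is torsion free. Indeed, if $a\in\cP_1$ and $a^m=r\in\cP_0$, then $r^+/r$ is an $m$th power in $\mathbb{R}(k)$. So the orders of $r$ at $z$ and $z+1$ are congruent modulo $m$ for all $z\in\mathbb{C}$. Hence all orders are divisible by $m$, and $a\in\cP_0$.

Choose a total order on this group compatible with multiplication. By induction the $\mathbb{R}(k)$-span $A$ of $\cP_{d-1}$ is graded by this group, and the shift preserves the grading. Thus each nonzero $c\in A$ has a leading term $\hat c\in\pm\cP_{d-1}$, and taking leading terms commutes with products and with the shift.

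It is enough to show that elements $a_i\in\cP_d$ in distinct cosets of $\cP_{d-1}$ are independent over $A$. Take a shortest relation $\sum_ic_ia_i=0$ with all $c_i\ne0$. It has at least two terms. With $h_i=a_i^+/a_i$, its shift is $\sum_ic_i^+h_ia_i=0$. Eliminating $a_1$ gives a shorter relation, so $c_1^+h_1c_2=c_1c_2^+h_2$. Passing to leading terms, we see that $\hat c_1a_1/(\hat c_2a_2)$ is invariant under the shift, hence constant. Then $a_1/a_2\in\cP_{d-1}$, a contradiction.
\end{proof}

\section{Differential system of a skew shape}\label{sec:ode}

In this section $\theta$ is a connected skew shape with runs $[s_i,t_i)$, $i\in I$. For a column vector $u=(u_i)_{i\in I}$ of polynomials let $\langle u\rangle=\sum_ie^{\varepsilon_ix}u_i$, and define the $\QQ[x]$-module
\[
\cM=\{u:\ u_i\in x^{s_i}\QQ[x]\text{ for all }i,\ \langle u\rangle=O(x^L)\}.
\]
By Lemma~\ref{lem:det}, the coefficients of $x^n$ in $u_i$ for $n\ge t_i$ can be prescribed freely and determine $u\in\cM$. Hence there is a unique $I\times I$ matrix $U$ with columns in $\cM$ of the form
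\[
U=\diag(x^{t_i})\,\widehat U,\qquad \widehat U=1+V_1x^{-1}+V_2x^{-2}+\cdots.
\]
Its columns generate $\cM$, by induction on $\max_i(\deg u_i-t_i)$. Let
\[
V=V_1,\qquad\Lambda=\diag(\varepsilon_i),\qquad T=\diag(t_i),\qquad R=T+\Lambda V-V\Lambda.
\]
The two diagonal blocks of $R$, indexed by $I_0$ and $I_1$, agree with those of $T$.

Let $K=\{i\in I:s_i>0\}\cup\{\infty\}$ and $s_\infty=L$, so that $|K|=|I|-1$. Define linear forms on $\cM$ by $\psi_i(u)=[x^{s_i}]u_i$ for $i\in I$ and $\psi_\infty(u)=[x^L]\langle u\rangle$. Applying $\psi_h$ to the columns of $U$ gives a row vector $\psi_h(U)$.

\begin{lem}\label{lem:ode}
We have
\begin{equation}\label{eq:ode}
xU'+x\Lambda U=U(x\Lambda+R).
\end{equation}
Moreover, $R$ is diagonalizable with eigenvalues $0$ and $s_h$, $h\in K$.
\end{lem}
\begin{proof}
Since $\langle xu'+x\Lambda u\rangle=x\langle u\rangle'$, the columns of both sides of \eqref{eq:ode} lie in $\cM$. In the difference of the two sides, row $i$ has degree at most $t_i$, and its coefficient of $x^{t_i}$ vanishes by the definition of $R$. So the difference is zero.

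Let $a$ be the first run of type $0$. Taking lowest coefficients in \eqref{eq:ode} gives $\psi_h(U)R=s_h\psi_h(U)$ for $h\in K\cup\{a\}$. It remains to see that these $|I|$ vectors are independent. Suppose that a $\QQ$-linear combination $u$ of the columns of $U$ is killed by all these forms. As $\langle u\rangle$ has no constant term, $u$ is also killed by the form of the first run of type $1$. Then $u/x\in\cM$ and $\deg(u_i/x)<t_i$ for all $i$, so $u=0$.
\end{proof}

\begin{lem}\label{lem:minor}
If the runs in $S\subseteq I$ end at distinct cells, and $\theta\setminus S$ is $\theta$ without these cells, then
\[
\det(V_{il})_{i,l\in S}=(-1)^{|S\cap I_1|}\,\tau(\theta\setminus S)/\tau(\theta).
\]
For $i\ne l$ we have $V_{il}V_{li}<0$, and in a linear family the sign of $V_{il}$ depends only on the parity of $k$.
\end{lem}
\begin{proof}
By Cramer's rule, replacing the column $x^{t_i-1}e^{\varepsilon_ix}$ of $D_L(E_0,E_1)$ by $x^{t_i}e^{\varepsilon_ix}$ for all $i\in S$ multiplies the determinant by $\det(-V_{il})_{i,l\in S}$. The first claim follows from Lemma~\ref{lem:det}.

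Similarly, replacing $x^{t_i-1}e^{\varepsilon_ix}$ by $x^{t_l}e^{\varepsilon_lx}$ multiplies the determinant by $-V_{il}$. This change lowers $d(m)$ only for $t_i\le m\le t_l$, and only by $1$. So Lemma~\ref{lem:det} applies to the new sets and $V_{il}\ne0$.

Suppose that the columns of run $i$ precede those of run $l$. Let $N$ be the total length of the runs after $i$, up to and including $l$. Sorting the columns takes $N$ transpositions for $V_{il}$ and $N-1$ for $V_{li}$. The sign in Lemma~\ref{lem:det} changes by the same factor in both cases. This factor is $1$, $(-1)^{t_i+t_l+1}$ or $(-1)^{t_i+|E_0|}$ according as $(\varepsilon_i,\varepsilon_l)$ is $(1,1)$, $(0,0)$ or $(0,1)$. Both claims on signs follow.
\end{proof}

\begin{lem}\label{lem:generic}
Suppose that $\theta$ is the dilation of a connected shape by a factor $j\ge|I|$. Then every square submatrix of the $K\times I$ matrix $C$ with rows $\psi_h(U)$ is nonsingular.
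\end{lem}
\begin{proof}
Take $K'\subseteq K$ and $J\subseteq I$ of the same size. Increase $s_i$ by $1$ for $i\in K'\cap I$, increase $t_i$ by $1$ for $i\in J$, and increase $L$ by $1$ if $\infty\in K'$. A nonzero null vector of the submatrix would give a linear relation among the columns of the determinant for the new data. So by Lemma~\ref{lem:det} it suffices to check that
\[
d(m)+|\{i\in J:t_i<m\}|-|\{i\in K'\cap I:s_i<m\}|\ge0\qquad(0\le m\le L).
\]
All $s_i$, $t_i$ and $L$ are multiples of $j$. If $m\le j$, the last term is zero. If $m>L-j$, the middle term is $|J|=|K'|$. For the remaining $m$ we have $d(m)\ge j\ge|I|$, because $d$ is linear between consecutive multiples of $j$ and is at least $j$ at $j,2j,\dots,L-j$.
\end{proof}

\section{Number of standard Young tableaux in linear families}\label{sec:syt}

This section is devoted to Theorem~\ref{thm:A}, which we recall.

\begin{thm}
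For a linear family $(\theta_k)$ the following are equivalent: \textup{(1)} $\theta_k$ is special for large $k$; \textup{(2)} $\tau(\theta_k^\kappa)$ has a product formula for all $\kappa$; \textup{(3)} it has one whenever $|\kappa|\le3$; \textup{(4)} $f^{\theta_k\setminus S}/f^{\theta_k}$ is eventually rational in $k$ for every set $S$ of at most three corner cells.
\end{thm}

Clearly (2) implies (3). We prove the other three implications in turn.

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
The sequence $\tau(\theta_k)$ has a product formula by \eqref{eq:hook} and \eqref{eq:KO}. For a partition, we cut the diagram into rectangles along the lines containing its sides. The product of the hook lengths in an $a\times b$ rectangle with smallest hook length $h+1$ is $\Phi(h)\Phi(a+b+h)/(\Phi(a+h)\Phi(b+h))$. It therefore suffices to show that $\tau(\theta_k^\kappa)/\tau(\theta_k)$ is rational in $k$.

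We first show that $R$ is rational in $k$ after conjugation by a diagonal matrix. Write
\[
R=\begin{pmatrix}T_0&P\\Q&T_1\end{pmatrix}.
\]
By Lemma~\ref{lem:minor}, no entry of $P$ or $Q$ is zero. Suppose that a run $o$ is the only one of its type. We conjugate so that $R_{io}=1$ for $i\ne o$. Then
\[
\det(t_i-R)=-R_{oi}\prod_{l\ne i,o}(t_i-t_l)\qquad(i\ne o).
\]
The left hand side is a polynomial in $k$ by Lemma~\ref{lem:ode}, so $R_{oi}$ is rational in $k$.

In the last case of \eqref{eq:special}, the eigenvalues of $R$ are $0,s,s,L$, and $R-s$ has rank $2$. The matrices $D_0=T_0-s=\diag(\alpha_1,\alpha_2)$ and $D_1=T_1-s=\diag(\beta_1,\beta_2)$ are invertible, as $\alpha_1,\beta_1<0<\alpha_2,\beta_2$. Hence $D_1=QD_0^{-1}P$, so $P$ is invertible and $Q=D_1P^{-1}D_0$. Conjugate so that $P=\left(\begin{smallmatrix}1&1\\1&w\end{smallmatrix}\right)$. Computing the trace of $(R-s)^2$ gives
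\[
\frac{s^2+(L-s)^2-\tr D_0^2-\tr D_1^2}2=\tr(PQ)=\alpha_1\beta_1+\alpha_2\beta_2+\frac{(\alpha_1-\alpha_2)(\beta_1-\beta_2)}{w-1}.
\]
Thus $w$, $P$ and $Q$ are rational in $k$.

Apply the same conjugation to all the $V_n$. With $V_0=1$, equation \eqref{eq:ode} reads
\[
(T-n)V_n+\Lambda V_{n+1}-V_{n+1}\Lambda=V_nR\qquad(n\ge0).
\]
This expresses $(V_{n+1})_{il}$ in terms of $V_n$ and $R$ when $\varepsilon_i\ne\varepsilon_l$. When $\varepsilon_i=\varepsilon_l$, the next equation gives
\[
(t_i-t_l-n-1)(V_{n+1})_{il}=\sum_{h:\,\varepsilon_h\ne\varepsilon_i}(V_{n+1})_{ih}R_{hl},
\]
and $t_i-t_l-n-1$ is a nonzero polynomial in $k$. So each conjugated $V_n$ is rational in $k$ for large $k$.

For each $i$, a trimming replaces some columns $x^{t_i-1-\alpha}e^{\varepsilon_ix}$ by equally many columns $x^{t_i+\beta}e^{\varepsilon_ix}$, where the integers $\alpha,\beta\ge0$ do not depend on $k$. Let $\mathbf e_l$ be a standard basis vector and let $[\ ]_+$ denote the polynomial part. The element $U[x^\beta\widehat U^{-1}\mathbf e_l]_+$ of $\cM$ equals $x^{t_l+\beta}\mathbf e_l$ plus terms of degree less than $t_i$ in row $i$. By Cramer's rule and Lemma~\ref{lem:det},
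\[
\frac{\tau(\theta_k^\kappa)}{\tau(\theta_k)}=\left|\det\Big([x^{-1-\alpha}]\big(\widehat U\,[x^\beta\widehat U^{-1}\mathbf e_l]_+\big)_i\Big)_{(i,\alpha),(l,\beta)}\right|.
\]
The determinant is a fixed polynomial in the entries of finitely many $V_n$. It is invariant under diagonal conjugation, since each run labels as many rows as columns. Hence the ratio is rational in $k$ for large $k$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(4)$]
Let $|S|\le2$ and let $i\notin S$ be a corner cell. Sort the tableaux of shape $\theta_k\setminus S$ by the position of the smallest entry if $i\in I_1$, and of the largest entry if $i\in I_0$. This gives
\[
|\theta_k\setminus S|\,\tau(\theta_k\setminus S)=\sum_\kappa\tau(\theta_k^\kappa),
\]
a sum over certain trimmings of size $|S|+1$, one of which is $S\cup\{i\}$. Divide by the left hand side and apply Lemma~\ref{lem:sum}. We find that $f^{\theta_k\setminus(S\cup\{i\})}/f^{\theta_k\setminus S}$ is rational in $k$, and (4) follows by induction on $|S|$.
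\end{proof}

\begin{proof}[Proof of $(4)\Rightarrow(1)$]
The proof has four steps.

\emph{Step 1: the system is rational in $k$.}
By Lemma~\ref{lem:minor}, the principal minors of $V$ of order at most $3$ are rational functions of $k$. They take rational values, so they lie in $\QQ(k)$. The same then holds for $V_{ii}$, for $V_{il}V_{li}$, and for the sum and the product of $V_{oi}V_{il}V_{lo}$ and $V_{ol}V_{li}V_{io}$, where $o,i,l$ are distinct.

The difference of these two triple products is a rational number whose square is the value at $k$ of an element of $\QQ(k)$. By Hilbert's irreducibility theorem, that element is a square in $\QQ(k)$. By Lemma~\ref{lem:minor}, the two triple products have opposite signs, which are constant for even $k$. Hence each of them is given by an element of $\QQ(k)$ for large even $k$.

Fix $o\in I$. Let $G_k$ be the diagonal matrix with entry $1$ at $o$ and $V_{oi}$ at $i\ne o$. The entries of $G_kVG_k^{-1}$ are $1$, $V_{ii}$, $V_{oi}V_{io}$ and $V_{oi}V_{il}V_{lo}/(V_{ol}V_{lo})$. So there is a matrix $\widetilde R(k)$ over $\QQ(k)$ that equals $G_kRG_k^{-1}$ for large even $k$. For such $k$ the matrix $U_k=U(\theta_k)G_k^{-1}$ satisfies
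\begin{equation}\label{eq:odek}
xU_k'+x\Lambda U_k=U_k(x\Lambda+\widetilde R(k)).
\end{equation}

Fix a large even $r$. We will show that $\theta_r$ is special. This is enough, because the equality in \eqref{eq:special} is linear in $k$. Fix also an even $j\ge|I|$. From now on $s_i,t_i,L,\cM$ refer to $\theta_r$, while $s_i^*,t_i^*,L^*,U^*$ and the matrix $C$ of Lemma~\ref{lem:generic} refer to the dilation $\theta^*$ of the slope $\eta$ by the factor $j$.

Let $p>\max(L,L^*)+1$ be a prime. Only finitely many rational numbers attached to $\theta_r$, $\theta^*$ and $\widetilde R$ occur below, and we take $p$ so large that the nonzero ones are units modulo $p$. Put $k=jp+r$. Then $\widetilde R(k)\equiv\widetilde R(r)\pmod p$, and the data of $\theta_k$ are
\begin{equation}\label{eq:digits}
ps_i^*+s_i,\qquad pt_i^*+t_i,\qquad pL^*+L.
\end{equation}

\emph{Step 2: reduction modulo $p$.}
Let $\cO\subset\QQ[x]/(x^{p^2})$ be the subring spanned by the $x^n/n!$ over the localization $\ZZ_{(p)}$. By Lucas' congruence for binomial coefficients,
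\[
\frac{x^{pa+b}}{(pa+b)!}\longmapsto\frac{X^a}{a!}\,\frac{x^b}{b!}\qquad(0\le a,b<p)
\]
defines a ring isomorphism $\cO/p\cO\to\FF_p[x,X]/(x^p,X^p)$. It sends $e^x$ to the product $e^Xe^x$ of truncated exponentials, and it turns $x\,d/dx$ into $x\,\partial/\partial x$.

Multiply $U_k$ by the integer power of $p$ for which all entries lie in $\cO$ but not all lie in $p\cO$. Let $\overline U\ne0$ be the image of this matrix, with rows $\overline U_i$. By \eqref{eq:digits}, in lexicographic order,
\begin{itemize}
\item $\overline U_i$ involves only monomials $X^ax^b$ with $(s_i^*,s_i)\le(a,b)\le(t_i^*,t_i)$;
\item $\sum_ie^{\varepsilon_iX}e^{\varepsilon_ix}\overline U_i$ involves only monomials with $(a,b)\ge(L^*,L)$.
\end{itemize}
Let $Y(x)$ be the matrix with rows $Y_i=[X^{t_i^*}]\overline U_i$, so that $\deg Y_i\le t_i$.

Consider the coefficient of any power of $x$ in a column of $e^{x\Lambda}\overline U$. As a vector of polynomials in $X$, it satisfies modulo $p$ the conditions defining the module of $\theta^*$, and its $i$th entry has degree at most $t_i^*$. Since $\tau(\theta^*)$ is a unit modulo $p$, such a vector is determined by its coefficients of $X^{t_i^*}$. Therefore
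\[
e^{x\Lambda}\,\overline U=U^*(X)\,e^{x\Lambda}\,Y(x).
\]
In particular $Y\ne0$. Applying the forms $\psi_h$ of $\theta^*$ in the variable $X$, and using the two bounds on monomials again, we obtain
\begin{equation}\label{eq:vanish}
\sum_{i\in I}C_{hi}\,e^{\varepsilon_ix}\,Y_i\equiv0\pmod{x^{s_h}}\qquad(h\in K).
\end{equation}

\emph{Step 3: comparison with $\theta_r$.}
By \eqref{eq:odek}, the row vector $y=Y_i$ satisfies
\begin{equation}\label{eq:row}
xy'+\varepsilon xy=y(x\Lambda+\widetilde R(r))
\end{equation}
with $\varepsilon=\varepsilon_i$. This holds in $\FF_p[x]$, and not only modulo $x^p$, because $t_i+1<p$.

Let $y$ be any nonzero solution of \eqref{eq:row} of degree $n\le L$, with leading coefficient $y_n$. The coefficient of $x^{n+1}$ shows that $y_n$ is supported on $I_\varepsilon$. The coefficient of $x^n$ in the columns $l\in I_\varepsilon$ gives $(n-t_l)(y_n)_l=0$. The numbers $t_l$, $l\in I_\varepsilon$, are distinct and less than $p$. So $n=t_l$ for a unique $l\in I_\varepsilon$, and $y_n$ is supported on $\{l\}$. Row $l$ of $U_r$ modulo $p$ is a solution of the same kind, and subtracting a multiple of it lowers the degree of $y$. By induction on the degree,
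\[
Y=\gamma\,U_r
\]
for a nonzero constant matrix $\gamma$ over $\FF_p$, where $\gamma_{il}=0$ unless $\varepsilon_i=\varepsilon_l$ and $t_i\ge t_l$. Let $\gamma^l$ denote column $l$ of $\gamma$. It is supported on the run $l$ and the later runs of the same type.

Now \eqref{eq:vanish} says that
\[
\sum_l(C\gamma)_{hl}\,e^{\varepsilon_lx}u_l\equiv0\pmod{x^{s_h}}
\]
for the reduction of every $u$ in the $\ZZ_{(p)}[x]$-span of the columns of $U_r$. Given $l\ne l'$ with $s_l,s_{l'}<s_h$, let $u_l$ and $u_{l'}$ be the truncations modulo $x^L$ of $x^{s_h-1}e^{-\varepsilon_lx}$ and $-x^{s_h-1}e^{-\varepsilon_{l'}x}$, and let the other entries of $u$ be zero. These finitely many vectors lie in $\cM$, so they lie in the above span when $p$ is large. Taking the coefficient of $x^{s_h-1}$, we conclude that
\begin{equation}\label{eq:kill}
\text{row $h$ of $C$ annihilates $\gamma^l-\gamma^{l'}$ whenever $s_l,s_{l'}<s_h$.}
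\end{equation}

\emph{Step 4: conclusion.}
Suppose that $\theta_r$ is not special. List the runs of one type as $a_1,\dots,a_m$ and those of the other type as $b_1,\dots,b_{m'}$, in increasing order. By \eqref{eq:special}, $m,m'\ge2$. If both $s_{b_{m'}}\le s_{a_2}$ and $s_{a_m}\le s_{b_2}$, then
\[
s_{a_2}\le s_{a_m}\le s_{b_2}\le s_{b_{m'}}\le s_{a_2},
\]
which is the last case of \eqref{eq:special}. So we may assume that $s_{b_{m'}}>s_{a_2}$.

By Lemma~\ref{lem:generic} and the choice of $p$, a vector over $\FF_p$ with at most $n$ nonzero entries that is annihilated by $n$ rows of $C$ is zero. We combine this with \eqref{eq:kill} three times.

First, $\gamma^{a_1}-\gamma^{a_2}$ is supported on $\{a_1,\dots,a_m\}$ and is annihilated by the $m$ rows $a_3,\dots,a_m,b_{m'},\infty$. Hence $\gamma^{a_1}=\gamma^{a_2}$, and so the entry of $\gamma^{a_1}$ at $a_1$ is zero.

Second, $\gamma^{a_1}-\gamma^{b_1}$ now has at most $|I|-1$ nonzero entries and is annihilated by all $|I|-1$ rows. Hence it is zero. As $\gamma^{a_1}$ and $\gamma^{b_1}$ have disjoint supports, $\gamma^{a_1}=0$.

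Third, for any $l$ the vector $\gamma^l=\gamma^l-\gamma^{a_1}$ is annihilated by the row $\infty$ and by the rows of the later runs of the same type as $l$. Hence $\gamma^l=0$. Thus $\gamma=0$, which contradicts $Y\ne0$.
\end{proof}

\section{Content factors of skew Schur functions}\label{sec:content}

Here we prove Theorem~\ref{thm:C}. The polynomial $H_\theta(z)$ is the image of $s_\theta$ under the specialization $p_r\mapsto(1-z^r)/(1-q^r)$ of the power sums. The involution $\omega$ gives
\begin{equation}\label{eq:transpose}
H_{\theta'}(z)=(-z)^{|\theta|}H_\theta(1/z),
\end{equation}
so it suffices to treat the roots $q^k$ with $k\ge0$. For $\theta=\lambda/\mu$, let $\nu^{(k)}$ be the partition with column lengths $\min(\lambda'_j,\mu'_j+k)$. Then $\theta^{(k)}=\lambda/\nu^{(k)}$ is $\theta$ without the top $k$ cells of each column. We restate the theorem with an addition needed in the next section.

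\begin{thm}\label{thm:mult}
The multiplicity of $q^k$ as a root of $H_\theta(z)$ is
\[
m_k=\min\{\rank(\lambda/\nu):\mu\subseteq\nu\subseteq\nu^{(k)}\}.
\]
If all roots of $H_\theta(z)$ are integer powers of $q$, then $m_k=\rank(\theta^{(k)})$ for all $k\ge0$.
\end{thm}
\begin{proof}
Under $p_r\mapsto1-w^r$, a skew Schur function $s_\sigma$ becomes the sum of $(-w)^{|\rho|}$ over the ways of splitting $\sigma$ into a horizontal strip followed by a vertical strip $\rho$. There is no such splitting if $\sigma$ contains a $2\times2$ square. Otherwise the choice is forced at every cell except the northeast end of each component. This gives the well known value $(-w)^{h(\sigma)}(1-w)^{\rank\sigma}$, where $h(\sigma)$ is the number of vertically adjacent pairs of cells.

For $z=q^kw$ our specialization is $p_r\mapsto\sum_{0\le i<k}q^{ir}+\sum_{i\ge0}q^{(k+i)r}(1-w^r)$. Hence, in $\QQ[w][[q]]$,
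\begin{equation}\label{eq:chains}
H_\theta(q^kw)=\sum s_{\nu/\mu}(1,q,\dots,q^{k-1})\prod_{i\ge0}q^{(k+i)|\sigma_i|}(-w)^{h(\sigma_i)}(1-w)^{\rank\sigma_i}.
\end{equation}
The sum is over the chains $\nu=\nu_0\subseteq\nu_1\subseteq\cdots$ that are eventually equal to $\lambda$, such that $\mu\subseteq\nu\subseteq\nu^{(k)}$ and no $\sigma_i=\nu_{i+1}/\nu_i$ contains a $2\times2$ square. Since $\sum_i\rank\sigma_i\ge\rank(\lambda/\nu)$, every term is divisible by $(1-w)^{m_k}$.

Fix $\nu$ and let $d_c$ be the diagonal lengths of $\lambda/\nu$. The cells of one diagonal lie in distinct $\sigma_i$. So the exponents of $q$ in the terms belonging to $\nu$ are at least
\[
e(\nu)=\sum_j\binom{\nu'_j-\mu'_j}2+\sum_c\left(kd_c+\binom{d_c}2\right).
\]
Equality occurs exactly once. The columns of $\nu/\mu$ must be filled with $0,1,2,\dots$, and the $\sigma_i$ must be the layers of $\lambda/\nu$, that is, $\nu_i=\{(a,b)\in\lambda:(a-i,b-i)\notin\lambda/\nu\}$. For this chain $\sum_i\rank\sigma_i=\rank(\lambda/\nu)$.

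Adding a cell to $\nu$ inside $\nu^{(k)}$ raises the first sum in $e(\nu)$ by at most $k-1$ and lowers the second by at least $k$. Thus $e(\nu)$ is strictly decreasing in $\nu$.

The diagonal lengths of $\lambda/(\nu\cup\tilde\nu)$ and $\lambda/(\nu\cap\tilde\nu)$ are the minima and maxima of those of $\lambda/\nu$ and $\lambda/\tilde\nu$, where we take union and intersection of diagrams. By \eqref{eq:rank} and the convexity of $t\mapsto\max(t,0)$,
\[
\rank(\lambda/(\nu\cup\tilde\nu))+\rank(\lambda/(\nu\cap\tilde\nu))\le\rank(\lambda/\nu)+\rank(\lambda/\tilde\nu).
\]
So the partitions attaining $m_k$ are closed under union, and there is a largest one $\nu^*$. Divide \eqref{eq:chains} by $(1-w)^{m_k}$ and set $w=1$. Only partitions attaining $m_k$ contribute, and the coefficient of $q^{e(\nu^*)}$ is $\pm1$. This proves the first claim.

The same analysis shows that the coefficient of the lowest power of $q$ in $H_\theta(q^kw)$ is a monomial in $w$ times $(1-w)^{\rank\theta^{(k)}}$. If $H_\theta(z)=C(q)\prod_i(1-zq^{c_i})$, this coefficient is also a monomial times $(1-w)^{|\{i:\,c_i=-k\}|}$. The second claim follows.
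\end{proof}

\section{Converse of the generalized box theorem}\label{sec:box}

It remains to prove Theorem~\ref{thm:B}. By \cite[Proposition~7.19.12]{EC2}, for $n=|\theta|$ we have
\begin{equation}\label{eq:W}
W(z,q):=(q;q)_nH_\theta(z)=\sum_{T}q^{\operatorname{maj}(T)}(zq^{-\operatorname{des}(T)};q)_n,
\end{equation}
where $T$ runs over the standard Young tableaux of shape $\theta$. In particular $W(z,1)=f^\theta(1-z)^n$, so $H_\theta$ has degree $n$ and $H_\theta(0)\ne0$. The theorem can therefore be put as follows.

\begin{thm}
For a skew shape $\theta$ with $n\ge1$ cells the following are equivalent: \textup{(1)} every component of $\theta$ is special; \textup{(2)} all roots of $H_\theta(z)$ are integer powers of $q$; \textup{(3)} for some $N\ge300n^6$, all nonzero roots of $s_\theta(1,q,\dots,q^{N-1})$ are roots of unity.
\end{thm}

Since $s_\theta$ is multiplicative over components, \eqref{eq:hook} and \eqref{eq:KY} show that (1) implies (3). For the next implication we use a theorem of Beukers and Smyth \cite{BeSm}. Let $F(z,q)$ be a nonzero complex Laurent polynomial whose Newton polygon has area $A$. Suppose that $F$ has no factor $z^iq^j-\zeta$ with $(i,j)\ne(0,0)$ and $\zeta$ a root of unity. Then $F$ has at most $22A$ zeros whose two coordinates are roots of unity.

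\begin{proof}[Proof of $(3)\Rightarrow(2)$]
Let $F\in\QQ[z,q^{\pm1}]$ be what remains of $W$ after dividing out all factors that depend only on $q$ and all factors $1-zq^c$. Suppose that $F$ has positive degree in $z$.

If $z^iq^j-\zeta$ divides $F$ and $i\ne0$, then $z^i-\zeta$ divides $(1-z)^n$, so $i=\pm1$ and $\zeta=1$. Such factors, and those with $i=0$, have been removed. Hence the theorem of Beukers and Smyth applies. By \eqref{eq:W}, the Newton polygon of $W$ fits in an $n\times2n^2$ rectangle, and so does that of $F$. Thus $F$ has at most $6n^3$ terms and at most $44n^3$ zeros in roots of unity.

The Laurent polynomial $F(q^N,q)$ has at least $N-2n^2$ nonzero roots, counted with multiplicity. It divides $(q;q)_ns_\theta(1,\dots,q^{N-1})$, so each root $\xi$ is a root of unity and gives the zero $(\xi^N,\xi)$ of $F$. By the Vandermonde determinant, the multiplicity of a nonzero root is less than the number of terms. Hence $N-2n^2\le44n^3\cdot6n^3$, contradicting $N\ge300n^6$.
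\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
Condition (2) passes to components and, by \eqref{eq:transpose}, to transposes. So let $\theta=\lambda/\mu$ be connected, with no empty rows or columns. By Theorem~\ref{thm:mult},
\begin{equation}\label{eq:star}
\rank(\lambda/\nu)\ge\rank(\theta^{(k)})\qquad\text{for all $k\ge0$ and $\mu\subseteq\nu\subseteq\nu^{(k)}$}.
\end{equation}

We first claim that every nonempty $\theta^{(k)}$ is connected. Let $c_0$ and $c_1$ be its smallest and largest contents. Add to $\theta^{(k)}$ the last cell of $\lambda$ on each diagonal strictly between $c_0$ and $c_1$. These cells belong to $\theta$, as $\theta$ is connected. An east or south neighbor in $\lambda$ of such a cell is again last on its diagonal. So the result is a shape $\lambda/\nu$ with $\mu\subseteq\nu\subseteq\nu^{(k)}$. By \eqref{eq:rank}, the rank drops by one for each gap between components of $\theta^{(k)}$. By \eqref{eq:star} there are no gaps.

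If $\mu$ is empty or $\lambda$ is a rectangle, then $\theta$ is special. Otherwise, let $(i,j)$ be any removable cell of $\mu$, and let $(i'+1,j'+1)$ be any addable cell of $\lambda$ with $i',j'\ge1$. Thus
\[
i=\mu'_j>\mu'_{j+1},\qquad i'=\lambda'_{j'+1}<\lambda'_{j'}.
\]
We will show that $i'-i=j'-j\ge1$.

Let $o_h=\lambda'_{h+1}-\mu'_h$ be the number of rows shared by columns $h$ and $h+1$ of $\theta$. Suppose that $j'\le j$, and put $k=\min(o_{j'},o_j)$. Column $j'$ has more than $o_{j'}$ cells and column $j+1$ has more than $o_j$ cells, so both are nonempty in $\theta^{(k)}$. But for $h=j'$ or $h=j$, columns $h$ and $h+1$ of $\theta^{(k)}$ share no row. This contradicts connectedness. Hence $j<j'$, and by transposition $i<i'$.

Suppose next that $k=(i'-i)-(j'-j)$ is positive. The cell $u=(i+k,j)$ has content $c=j'-i'$ and lies northwest of $(i',j')$, so $u\in\lambda$. It is therefore a removable cell of $\nu^{(k)}$ that is not in $\mu$. The diagonal $c$ of $\theta^{(k)}$ runs from $u+(1,1)$ to $(i',j')$ and has $j'-j$ cells. The two adjacent diagonals contain the cells from $u+(0,1)$ to $(i',j'+1)$ and from $u+(1,0)$ to $(i'+1,j')$, so both are longer. By \eqref{eq:rank}, adding $u$ to $\theta^{(k)}$ lowers the rank, contradicting \eqref{eq:star}. By transposition $k$ is not negative either. Thus $i'-i=j'-j\ge1$.

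Distinct removable cells of $\mu$ have distinct contents, and so do distinct addable cells of $\lambda$. Hence there is only one choice of $(i,j)$ and one choice of $(i',j')$. This means that $\theta=\MM(j'-j,\,i,\,\lambda_1-j',\,j,\,\lambda'_1-i')$, which is special.
\end{proof}

\end{document}
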